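\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TG}{\boldsymbol{G}}
\newcommand{\TE}{\boldsymbol{E}}
\newcommand{\ON}{\mathcal{O}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\Wone}{\textnormal{\textsf{W[1]}}}
\newcommand{\TS}{\textnormal{\textsc{Temporal $(s,z)$-Sep\-a\-ra\-tion}}}
\newcommand{\STS}{\textnormal{\textsc{Strict Temporal $(s,z)$-Sep\-a\-ra\-tion}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{A Short Proof of the Complexity Dichotomy\\ for Separators in Temporal Graphs}
\author{Claude}
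\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal separator is a vertex set that meets every time-respecting path from one terminal to another.
Zschoche, Fluschnik, Molter, and Niedermeier determined how many time steps make it \NP-hard to find a small one: two if a path may use several edges per time step, and five if it may not.
They also showed that both variants are \Wone-hard with respect to the separator size.
We give a short, self-contained proof of all these statements, including the running time on the tractable side.
Both \NP-hardness results come from one graph, whose separators are exactly the vertex covers of a tripartite graph.
The algorithm is a single flow computation on a directed graph read off from the edges at the terminals and their neighbors.
\Wone-hardness is proved directly from \textsc{Multicolored Clique}.
No theorem on length-bounded cuts is used.
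\end{abstract}

\section{Introduction}

When the links of a network are available only at certain times, a route is usable only if it meets its links in chronological order.
This requirement changes the complexity of basic connectivity questions.
A minimum vertex separator in a static graph is found by a flow computation, whereas the temporal analogue is \NP-hard, as shown by Kempe, Kleinberg, and Kumar~\cite{KKK}.
We work in the following standard model.

\begin{definition}[Temporal Graph]
A \emph{temporal graph} $\TG=(V,\TE,\tau)$ has a finite vertex set~$V$ and a set~$\TE$ of \emph{time-edges} $(\{u,v\},t)$, where $u,v\in V$ are distinct and the \emph{label}~$t$ lies in $\{1,\dots,\tau\}$.
The edges with label~$t$ form \emph{layer}~$t$.
\end{definition}

\subparagraph{Two path models.}
A \emph{temporal $(s,z)$-path} is a path from~$s$ to~$z$ made of time-edges whose labels never decrease.
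It is \emph{strict} if its labels increase at every step.
A \emph{(strict) temporal $(s,z)$-separator} is a subset of $V\setminus\{s,z\}$ that meets every (strict) temporal $(s,z)$-path.

\begin{center}
\begin{tabularx}{0.95\textwidth}{@{}lX@{}}
\multicolumn{2}{@{}l}{\textsc{(Strict) Temporal $(s,z)$-Separation}}\\
\textbf{Input:} & A temporal graph $\TG=(V,\TE,\tau)$, terminals $s\neq z$, and an integer $k\geq1$.\\
\textbf{Question:} & Is there a (strict) temporal $(s,z)$-separator with at most~$k$ vertices?
\end{tabularx}
\end{center}

\subparagraph{Main results.}
We reprove the main result of Zschoche, Fluschnik, Molter, and Niedermeier.

\begin{theorem}[Zschoche et al.~\cite{ZFMN}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] \TS{} is \NP-complete for each fixed $\tau\geq2$, and so is \STS{} for each fixed $\tau\geq5$.
\item[\textup{(b)}] With $\tau$ as part of the input, both problems are \Wone-hard for the parameter~$k$.
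\item[\textup{(c)}] For $\tau\leq4$, \STS{} is solvable in $\ON(k\cdot|\TE|)$ time.
\end{enumerate}
\end{theorem}

\noindent
The only remaining case, the non-strict problem with $\tau=1$, is the static separator problem.
Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\centering\small
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\smallskip
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Part & Zschoche et al.~\cite{ZFMN} & This paper\\
\midrule
(a), non-strict & Vertex and edge gadgets, and an exchange argument with four cases & A labeling under which separators equal vertex covers (Section~\ref{sec:np})\\\addlinespace
(a), strict & Hardness theorem of Baier et al.~\cite{Baier} for length-bounded cuts & A second labeling of the same graph\\\addlinespace
(b) & Hardness theorem of Golovach and Thilikos~\cite{GT} for length-bounded cuts & One direct reduction (Section~\ref{sec:wone})\\\addlinespace
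(c) & Static expansion, removal of useless time-edges, temporal distances, five vertex classes, nested case analysis & Three vertex classes defined by terminal edges, and one shortcut argument (Section~\ref{sec:alg})\\
\bottomrule
\end{tabularx}
\end{table}

\subparagraph{Technical contributions.}
Both thresholds depend on whether a vertex can be the first inner vertex of one temporal path and the last inner vertex of another without lying on a temporal path of length two.
With two non-strict or five strict layers it can, and such vertices serve as the middle class of a tripartite \textsc{Vertex Cover} instance.
With four strict layers it cannot.
Each vertex then has a fixed role, and ordinary flows suffice.

For \Wone-hardness, we give the vertices of a path bypass edges with prescribed labels.
Once a vertex is deleted, the gap can be crossed only at the time of its bypass.
Deleting a vertex thus selects a number, and two gaps on one path compare two numbers.

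\subparagraph{Related work.}
Later work on restricted temporal graph classes builds on the hardness proofs of Zschoche et al.~\cite{FMNRZ,MMNR}.
Closest to our arguments is the study of separators with deadlines by Harutyunyan, Koupayi, and Pankratov~\cite{HKP}.
They reduce three-terminal \textsc{Node Multiway Cut} to the deadline problem on two layers, and our non-strict labels at the terminals follow essentially the same pattern.
They also solve the strict problem for $\tau=3$ through bipartite vertex cover; Section~\ref{sec:alg} can be read as an extension of that argument to $\tau=4$.
The plan of removing paths of length two and then passing to a directed graph is that of Zschoche et al., who adapted it from Lov\'asz, Neumann-Lara, and Plummer~\cite{LNP}.

Starting from \textsc{Vertex Cover} on tripartite graphs is an idea that Khachiyan et al.~\cite{Khachiyan} used for shortest-path interdiction; see also Bazgan et al.~\cite{Bazgan}.
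Our observation is that it attains both temporal thresholds with no gadgets.
Selecting vertices and edges under a tight budget, and testing equality by two opposite inequalities, is standard in reductions from \textsc{Multicolored Clique}~\cite{FHRV}.
Encoding a number by the place where a path is cut is familiar from hardness proofs for length-bounded cuts~\cite{GT,DK,BHK}.
We have not found the construction of Section~\ref{sec:wone} in the literature.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.

\step{Static graphs.}
We rely on three textbook facts and on no other outside result.
\begin{enumerate}
\item[(F1)] \textsc{Vertex Cover}, which asks whether at most~$k$ vertices meet all edges of a given graph, is \NP-hard~\cite{Karp}.
\item[(F2)] \textsc{Multicolored Clique}, which asks whether a graph with vertex partition $U_1,\dots,U_q$ has a clique with one vertex in each part, is \Wone-hard for the parameter~$q$~\cite{FHRV}.
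\item[(F3)] In a directed graph with $n$~vertices and $m$~arcs, one can decide in $\ON((k+1)(n+m))$ time whether at most~$k$ vertices other than $s$ and~$z$ meet all directed $(s,z)$-paths. This takes at most $k+1$ augmenting-path searches~\cite{FF}.
\end{enumerate}

\step{Temporal graphs.}
We abbreviate ``(strict) temporal $(s,z)$-separator'' to \emph{(strict) separator}, and $\TG-S$ denotes~$\TG$ with the vertices of~$S$ deleted.
An instance with a time-edge between $s$ and~$z$ has no separator, so we assume that there is none.
Isolated non-terminals are irrelevant, so for running times we assume $|V|=\ON(|\TE|)$, as do Zschoche et al.

Both problems lie in \NP{}.
To check a set~$S$, scan the layers of $\TG-S$ in order and maintain the set of vertices reached from~$s$.
In each layer, add the neighbors of this set (strict model) or the components meeting it (non-strict model).

Repeating layers, a device also used in~\cite{FMNRZ}, turns the non-strict problem into the strict one.

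\begin{lemma}\label{lem:repeat}
There is a polynomial-time reduction from \TS{} to \STS{} that leaves~$k$ unchanged.
\end{lemma}

\begin{proof}
Let $n=|V|$, and replace each time-edge $(e,t)$ by the time-edges $(e,(t-1)n+r)$ for $r\in[n]$.
A temporal path with labels $t_1\leq\dots\leq t_\ell$ has $\ell<n$, so it becomes strict when its $i$th edge is taken with label $(t_i-1)n+i$.
Conversely, the map $t\mapsto\lceil t/n\rceil$ turns a strict temporal path in the new graph into a temporal path in the old one.
Hence the old separators are exactly the new strict separators.
\end{proof}

\section{Proof of the Dichotomy}

We prove the three parts of Theorem~\ref{thm:main} in order.
The proofs are independent of each other.

\subsection{NP-Hardness for Two and Five Layers}\label{sec:np}

The starting point is a subdivision argument due to Poljak~\cite{Poljak}, which we include for completeness.

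\begin{lemma}\label{lem:tripartite}
\textnormal{\textsc{Vertex Cover}} is \NP-hard on graphs given with a partition into three independent sets.
\end{lemma}

\begin{proof}
Replacing an edge $\{u,v\}$ by a path $u,x,y,v$ with new vertices $x,y$ raises the minimum size of a vertex cover by exactly one.
Indeed, an old cover contains $u$ or~$v$, and we add $y$ or~$x$, respectively.
Conversely, a new cover contains $x$ or~$y$.
If it contains both, we replace the two by~$u$.
If it contains just one, then it also contains $u$ or~$v$, and we drop the new vertex.
After all edges are replaced, the original vertices, the vertices~$x$, and the vertices~$y$ form three independent sets.
The lemma follows from~(F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $H$ be a graph partitioned into independent sets $V_1,V_2,V_3$.

\step{Construction.}
Add a vertex~$s$ adjacent to all of $V_1\cup V_2$ and a vertex~$z$ adjacent to all of $V_2\cup V_3$.
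Give each edge one label, depending on the path model:
\begin{center}
\begin{tabular}{@{}lccccccc@{}}
\toprule
Edge between & $s,V_1$ & $V_1,V_2$ & $V_2,z$ & $V_1,V_3$ & $s,V_2$ & $V_2,V_3$ & $V_3,z$\\
\midrule
non-strict & 1 & 1 & 1 & 1 & 2 & 2 & 2\\
strict     & 1 & 2 & 3 & 3 & 3 & 4 & 5\\
\bottomrule
\end{tabular}
\end{center}

\step{Correctness.}
We show that, in either model, a set $S\subseteq V(H)$ is a separator if and only if it is a vertex cover of~$H$.

\step{$\Rightarrow$:}
Let $\{u,v\}$ be an edge of~$H$ with $u\in V_i$, $v\in V_j$, and $i<j$.
The path $s,u,v,z$ has labels $(1,1,1)$, $(1,1,2)$, or $(2,2,2)$ in the non-strict model, and $(1,2,3)$, $(1,3,5)$, or $(3,4,5)$ in the strict model.
So $S$ contains $u$ or~$v$.

\step{$\Leftarrow$:}
An $(s,z)$-path avoiding a vertex cover uses no edge of~$H$, so it is $s,v,z$ with $v\in V_2$.
Its labels are $(2,1)$ in the non-strict model and $(3,3)$ in the strict model, which the respective model forbids.

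\smallskip
Lemma~\ref{lem:tripartite} now gives hardness for $\tau=2$ and $\tau=5$, respectively.
For larger~$\tau$, add a new vertex joined only to~$s$, in every layer.
\end{proof}

\begin{remark}
The hard strict instances of Zschoche et al.\ have identical layers.
This can be arranged here too.
Subdivide twice each edge between $V_2$ and a terminal, and put every edge into all five layers.
The strict temporal paths are then the paths of length at most five.
The paths $s,u,v,z$ above get length at most five, and the paths $s,v,z$ get length six.
In a separator, a subdivision vertex can be replaced by the corresponding vertex of~$V_2$, so the optimum is unchanged.
\end{remark}

\subsection{W[1]-Hardness Regarding the Separator Size}\label{sec:wone}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:repeat}, it suffices to treat the non-strict problem.
Take an instance of \textsc{Multicolored Clique} with vertex set~$[n]$ and parts $U_1,\dots,U_q$, where $q\geq2$.
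For $i\neq j$, let $F_{ij}=F_{ji}$ be the set of edges between $U_i$ and~$U_j$.
We may assume that no $F_{ij}$ is empty.
Call the sets $U_i$ and $F_{ij}$ \emph{groups}, and fix a linear order on each group.

\step{Construction.}
For every triple $c=(i,j,\sigma)$ with distinct $i,j\in[q]$ and $\sigma\in\{1,-1\}$, create an $(s,z)$-path~$P_c$, called a \emph{track}.
Its inner vertices are new.
They are, in order, a copy of each vertex in~$U_i$, one extra vertex~$w_c$, and a copy of each edge in~$F_{ij}$; copies follow the order of their group.
For a member~$x$ of a group, the \emph{block} $B(x)$ is the set of its copies on all tracks.

Let $N=n+2$.
We use labels from $-N$ to~$N$; adding $N+1$ to all of them makes them positive.
There are three kinds of time-edges.
\begin{itemize}
\item \emph{Track edges.} Each edge of a track has all labels~$t$ with $-N<t<N$.
\item \emph{Bypasses.} For each copy on the track $P_{(i,j,\sigma)}$, join its two neighbors on that track.
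For the copy of a vertex $v\in U_i$, this bypass has label $\sigma v+1$.
For the copy of an edge whose endpoint in~$U_i$ is~$u$, it has label $\sigma u$.
\item \emph{Selection edges.} For each group, with members $x_1,\dots,x_r$ in order, add all edges between consecutive sets of the sequence
\[
\{s\},\ B(x_1),\ \dots,\ B(x_r),\ \{z\}.
\]
They have label~$-N$ for a group~$U_i$ and label~$N$ for a group~$F_{ij}$.
\end{itemize}
Call the result~$\TG$, and let $k=4q(q-1)$, which is twice the number of tracks.
The construction takes polynomial time.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.15cm,
  v/.style={circle,fill,inner sep=1.8pt},
  d/.style={rectangle,draw,inner sep=3pt}]
\foreach \i in {0,1,2,4,5,6,8,9,10} \node[v] (p\i) at (\i,0) {};
\foreach \i in {3,7} \node[d] (p\i) at (\i,0) {};
\draw[thick] (p0)--(p1)--(p2) (p4)--(p5)--(p6) (p8)--(p9)--(p10);
\draw[dotted] (p2)--(p3)--(p4) (p6)--(p7)--(p8);
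\draw[thick] (p2) to[bend left=50] node[above] {$\alpha_c=\sigma v_i+1$} (p4);
\draw[thick] (p6) to[bend left=50] node[above] {$\beta_c=\sigma u_{ij}$} (p8);
\node at (0,-0.4) {$s$};
\node at (3,-0.4) {$v_i$};
\node at (5,-0.4) {$w_c$};
\node at (7,-0.4) {$e_{ij}$};
\node at (10,-0.4) {$z$};
\node at (1,0.4) {in $L$};
\node at (5,0.4) {$M_c$};
\node at (9,0.4) {in $R$};
\end{tikzpicture}
\caption{The track for $c=(i,j,\sigma)$ after its two selected copies (squares) are deleted. Only the bypasses of these two copies are drawn.}
\label{fig:track}
\end{figure}

\step{Correctness.}
A \emph{selection} picks one member from each group, say $v_i\in U_i$ and $e_{ij}=e_{ji}\in F_{ij}$.
The union of the selected blocks has two vertices on every track, so it has size exactly~$k$.
Every separator contains a whole block from each group, since otherwise one surviving vertex per block would give an $(s,z)$-path within a single layer.
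Thus every separator of size at most~$k$ is the union of the blocks of a selection.

Fix a selection, let $S$ be the union of its blocks, and let $u_{ij}$ be the endpoint of~$e_{ij}$ in~$U_i$.
For $c=(i,j,\sigma)$, the bypasses of the two deleted vertices of~$P_c$ have labels
\[
\alpha_c=\sigma v_i+1\qquad\text{and}\qquad\beta_c=\sigma u_{ij}.
\]

\begin{claim}\label{claim:compare}
$\TG-S$ has a temporal $(s,z)$-path if and only if $\alpha_c\leq\beta_c$ for some~$c$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:compare}]
Deleting~$S$ cuts each track~$P_c$ into three pieces, containing $s$, $w_c$, and~$z$, respectively (Figure~\ref{fig:track}).
Let $L$ be the union of all first pieces, $R$ the union of all last pieces, and $M_c$ the middle piece of~$P_c$.
These sets partition the vertices of $\TG-S$.
Among the surviving track edges and bypasses, only the bypasses of deleted vertices join different sets: for each~$c$, one joins $L$ to~$M_c$ with label~$\alpha_c$, and one joins $M_c$ to~$R$ with label~$\beta_c$.

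\step{$\Leftarrow$:}
Follow $P_c$, taking these two bypasses.
Use label~$\alpha_c$ up to~$w_c$ and label~$\beta_c$ afterwards.

\step{$\Rightarrow$:}
No edge with label~$-N$ leaves~$L$ in $\TG-S$.
Indeed, in the sequence for~$U_i$, the sets before the deleted block $B(v_i)$ lie in~$L$, and those after it are disjoint from~$L$.
Symmetrically, no edge with label~$N$ leaves~$R$.
On a temporal $(s,z)$-path, the edges with label~$-N$ come first and those with label~$N$ come last.
So each selection edge of the path lies inside~$L$ or inside~$R$.
The subpath from its last vertex in~$L$ to the next vertex in~$R$ therefore uses only track edges and bypasses.
It enters some~$M_c$ with label~$\alpha_c$ and leaves it with label~$\beta_c$, so $\alpha_c\leq\beta_c$.
\end{proof}

By the claim, $S$ is a separator if and only if $\sigma u_{ij}\leq\sigma v_i$ for all $i\neq j$ and both signs~$\sigma$.
This means $u_{ij}=v_i$ for all $i\neq j$, that is, $e_{ij}=\{v_i,v_j\}$ for all $i\neq j$.
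Such a selection exists exactly if there is a multicolored clique.
As $k$ depends only on~$q$, the result follows from~(F2).
\end{proof}

\subsection{Algorithm for Strict Separation with at Most Four Layers}\label{sec:alg}

Let $\tau\leq4$.
For a non-terminal~$v$, let $a(v)$ be the smallest label of the edge $\{s,v\}$, and let $b(v)$ be the largest label of the edge $\{v,z\}$.
If the respective edge is absent, set $a(v)=\infty$ or $b(v)=0$.
Call~$v$ \emph{forced} if $a(v)<b(v)$.
This holds exactly if $s,v,z$ is a strict temporal path, so every strict separator contains all forced vertices.

\begin{definition}[Auxiliary Graph]\label{def:aux}
Suppose that $\TG$ has no forced vertex.
Then the sets
\[
A=\{v\mid a(v)\leq2\}\qquad\text{and}\qquad B=\{v\mid b(v)\geq3\}
\]
are disjoint.
Let $C$ be the set of the remaining non-terminals.
The directed graph~$D$ on~$V$ has the following arcs, for $u\in A$, $v\in B$, and $w\in C$:
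\begin{itemize}
\item $(s,u)$ and $(v,z)$;
\item $(u,v)$ if $(\{u,v\},t)\in\TE$ for some~$t$ with $a(u)<t<b(v)$;
\item $(u,w)$ if $a(u)=1$ and $(\{u,w\},2)\in\TE$;
\item $(w,v)$ if $(\{w,v\},3)\in\TE$ and $b(v)=4$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:aux}
Let $\TG$ have no forced vertex, and let $S\subseteq V\setminus\{s,z\}$.
Then $D-S$ has a directed $(s,z)$-path if and only if $\TG-S$ has a strict temporal $(s,z)$-path.
\end{lemma}

\begin{proof}
$\Rightarrow$:
A directed $(s,z)$-path is $s,u,v,z$ or $s,u,w,v,z$ with $u\in A$, $w\in C$, and $v\in B$.
By Definition~\ref{def:aux}, it is a strict temporal path with labels $a(u),t,b(v)$ or $1,2,3,4$, respectively.

\step{$\Leftarrow$:}
Take a strict temporal $(s,z)$-path in $\TG-S$ with as few edges as possible.
It has three or four edges, since no vertex is forced and $\tau\leq4$.
If it is $s,u,v,z$ with middle label~$t$, then $1\leq a(u)<t<b(v)\leq4$.
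So $u\in A$ and $v\in B$, and the path lies in~$D$.

Otherwise it is $s,u,w,v,z$ with labels $1,2,3,4$, so $a(u)=1$ and $b(v)=4$.
If $w\in A$, then $s,w,v,z$ with labels $a(w),3,4$ is a shorter strict temporal path in $\TG-S$.
If $w\in B$, then so is $s,u,w,z$ with labels $1,2,b(w)$.
Hence $w\in C$, and again the path lies in~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
One pass over~$\TE$ computes $a$ and~$b$.
Let $f$ be the number of forced vertices, and reject if $f>k$.
Otherwise delete the forced vertices, which changes no other value of $a$ or~$b$.
A second pass builds~$D$, which has $\ON(|\TE|)$ arcs.
By Lemma~\ref{lem:aux}, the answer is yes exactly if at most $k-f$ non-terminals meet all directed $(s,z)$-paths in~$D$.
By~(F3), this is decided in $\ON(k\cdot|\TE|)$ time.
\end{proof}

\section{Conclusion}

The dichotomy for temporal separators, together with its \Wone-hardness statement, follows from the hardness of \textsc{Vertex Cover} and \textsc{Multicolored Clique} and from augmenting paths.
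The separate results of Zschoche et al.\ on planar underlying graphs, and their algorithm for small temporal cores, are not revisited here.
The reduction of Section~\ref{sec:wone} uses $2n+5$ layers, so it does not bear on their question of whether \TS{} is fixed-parameter tractable for the parameter $k+\tau$.

\end{document}
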